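\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ent}{\textup{H}}
\newcommand{\hel}{\operatorname{Hel}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TV}{\textup{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Propagation of Chaos for Conditional McKean--Vlasov Equations]{A Short Proof of Propagation of Chaos for Conditional McKean--Vlasov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arnese's theorem on the Nadaraya--Watson particle approximation of McKean--Vlasov equations with conditional expectations in the drift. The particles are compared directly with their limit. The proof uses a stability inequality for conditional expectations in Hellinger distance, a second moment identity for exchangeable variables, and one energy estimate. It requires weaker assumptions and removes the exponential factor from the original bound, so the rate of convergence improves from logarithmic to algebraic.
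\end{abstract}

\maketitle

\section{Introduction}
Let $\sigma>0$ and $b_1,\dots,b_m,V:\R^{dm}\to\R^{dm}$. We consider a process $X_t=(X_t^1,\dots,X_t^m)$, made of $m$ blocks in $\R^d$, that solves
\begin{equation}\label{eq:MV}
dX_t=\sum_{j=1}^m\E\big[b_j(X_t)\,\big|\,X_t^j\big]\,dt+V(X_t)\,dt+\sqrt2\sigma\,dW_t,\qquad \Law(X_0)=\mu_0 .
\end{equation}
Drifts of this form occur in entropic optimal transport \cite{CLP} and in the adaptive biasing force method \cite{JLR}. To simulate \eqref{eq:MV}, one replaces each conditional expectation by a kernel regression. Write $x=(x^j,x^{-j})$ to single out the $j$-th block. Given a probability density $K$ on $\R^d$ and $h,\eps>0$, set $K_h(z)=h^{-d/2}K(z/\sqrt h)$. For a probability measure $\nu$ on $\R^{dm}$, the regularized Nadaraya--Watson estimator is
\[
\hat b_j(x,\nu)=\frac{\int b_j(x^j,y^{-j})K_h(x^j-y^j)\,d\nu(y)}{\eps\vee\int K_h(x^j-y^j)\,d\nu(y)} .
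\]
The particles $Y^1_t,\dots,Y^n_t\in\R^{dm}$ start independently from $\mu_0$ and follow
\begin{equation}\label{eq:PS}
dY^k_t=\sum_{j=1}^m\hat b_j(Y^k_t,L_{n,t})\,dt+V(Y^k_t)\,dt+\sqrt2\sigma\,dW^k_t,\qquad L_{n,t}=\frac1n\sum_{\ell=1}^n\delta_{Y^\ell_t},
\end{equation}
with independent Brownian motions $W^k$. These are the two systems of Arnese \cite{Arnese}, written in vector form.

\subsection{Main result}
For a law $P$ on path space, $P[t]$ is its restriction to $[0,t]$ and $P_t$ is its marginal at time $t$. Relative entropy is denoted by $\ent$, and $\|\alpha-\beta\|_{\TV}=2\sup_A|\alpha(A)-\beta(A)|$. We use the same symbol for a measure and its density.

\begin{theorem}\label{th:main}
Suppose that
\begin{enumerate}
\item $b_1,\dots,b_m$ and $V$ are bounded and Lipschitz;
\item $\mu_0$ has moments of all orders and a density with $\sqrt{\mu_0}\in H^1(\R^{dm})$;
\item $K$ is a bounded, even, Borel probability density with a finite fourth moment.
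\end{enumerate}
Then \eqref{eq:MV} and \eqref{eq:PS} have weak solutions, unique in law. Call their laws $\mu$ and $\pi$, and let $\pi^k$ be the law of the first $k$ particles. For every $T>0$ and $r\in(0,1)$ there is a constant $C=C(T,r,b,V,\mu_0,K,\sigma,d,m)$ such that, for all $1\le k\le n$ and $h,\eps>0$,
\begin{equation}\label{eq:mainH}
\ent\big(\pi^k[T]\,\|\,\mu^{\otimes k}[T]\big)\le Ck\Big(\frac1{nh^d\eps^2}+h^2+\eps^r\Big),
\end{equation}
and
\begin{equation}\label{eq:mainTV}
\|\pi^k[T]-\mu^{\otimes k}[T]\|_{\TV}\le C\sqrt k\,\Big(\frac1{\sqrt{nh^d}\,\eps}+h+\eps^{r/2}\Big).
\end{equation}
In particular, the choice $h=n^{-\frac r{(d+2)r+4}}$, $\eps=h^{2/r}$ gives
\begin{equation}\label{eq:rate}
\|\pi^k[T]-\mu^{\otimes k}[T]\|_{\TV}\le C\sqrt k\;n^{-\frac r{(d+2)r+4}}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{Arnese}. That theorem makes stronger assumptions (see Section \ref{sec:assumptions}) and gives \eqref{eq:mainTV} with the first term multiplied by $e^{C/(h^d\eps^2)}$. Its rate $\sqrt k\,(\log n)^{-r/(dr+4)}$ follows from \eqref{eq:rate}. It also follows from \eqref{eq:mainTV} with the parameters used there, $h\asymp(\log n)^{-r/(dr+4)}$ and $\eps\asymp h^{2/r}$. We do not claim that the exponent in \eqref{eq:rate} is optimal.

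\subsection{Related Literature}
Particle systems whose interaction range shrinks with $n$ go back to Oelschl\"ager \cite{Oel}, and a Nadaraya--Watson system on the torus was analyzed in \cite{JLR}. We follow the global relative entropy method of Jabin and Wang \cite{JW}, on path space as in \cite{Lacker18}. For drifts that depend on the value of the density, Belomestny and Morozova \cite{BM} recently obtained polynomial rates by a direct entropy comparison with the limit, using subgaussian occupancy bounds.

The closest work is \cite{Arnese}, and we keep several of its ideas: the reduction of the bias to a distance between $\mu_t$ and its mollification, the treatment of the cutoff $\eps$ by moments, and the Fisher information estimate for a mollified density. None of its results is used. Controlling the conditional law of one particle given others by the chain rule is a device from Lacker's hierarchy \cite{Lacker23} and from entropic proofs of finite de Finetti theorems \cite{BGK}. The dissipation of Fisher information by the heat flow goes back to McKean \cite{McKean}, and \eqref{eq:fourth} below is a classical inequality of the type studied by Lions and Villani \cite{LV}. Hellinger risk bounds for kernel estimators appear in \cite{BMM}, and our mollifier is of the kind used in \cite{Trevisan}. The uniqueness argument adapts the entropy argument of \cite{CLP,Arnese}.

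\subsection{Bias-Variance Trade-off}
The proof in \cite{Arnese} passes through an intermediate nonlinear SDE and estimates exponential moments of the estimator. This produces a Gronwall constant of order $h^{-d}\eps^{-2}$. We instead condition on half of the particles. Let $\nu$ be the conditional law of one of the remaining particles. Exchangeability alone shows that the empirical measure is close to $\nu$, and the chain rule shows that $\nu$ is close to $\mu_t$. Conditional expectations are Lipschitz for the Hellinger distance, with a constant that does not involve $h$ or $\eps$. These two parameters therefore stay out of the Gronwall constant, and no intermediate equation is needed.

\subsection{Regularity}
The bias is measured in \cite{Arnese} by the relative entropy between $\mu_t$ and its mollification. Bounding it takes third derivatives of $\log\mu_t$, a bootstrap on the drift, and the propagation of a $4$-divergence. We only need the Hellinger distance. It is controlled by the $L^2(\mu_t)$ norm of the second derivatives of $\log\mu_t$, which is exactly what the Fisher information dissipates. The one derivative of the drift that this requires comes from comparing the solution with its own translates.

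\subsection{The assumptions}\label{sec:assumptions}
The hypotheses of \cite{Arnese} imply ours. The coefficients there are bounded with two bounded derivatives, and the kernel is bounded and even with a Gaussian moment. The initial density has all moments, belongs to $H^2$, is locally bounded away from zero, and satisfies $\nabla\log\mu_0\in L^4(\mu_0)$. Hence $\nabla\sqrt{\mu_0}=\frac12\sqrt{\mu_0}\,\nabla\log\mu_0\in L^2$. The other conditions imposed there, including the one on the $4$-divergence, are not needed.

Throughout, $M=\max_j\|b_j\|_\infty$. The letter $C$ denotes a constant that may change from line to line and depends only on the quantities listed in Theorem \ref{th:main}.

\subsection{Outline}
Section \ref{sec:stab} recalls some standard facts and proves the stability inequality. Section \ref{sec:particles} deduces Theorem \ref{th:main} from a bound on the bias, which is proved in Section \ref{sec:reg}. Well-posedness of \eqref{eq:MV} is proved in Appendix \ref{app:wp}.

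\section{Stability of Conditional Expectations}\label{sec:stab}
We use the following textbook properties of divergences \cite{PW}. The Hellinger distance $\hel(\alpha,\beta)=\|\sqrt\alpha-\sqrt\beta\|_{L^2}$, computed with any dominating measure, is a complete metric on probability measures. Its square is jointly convex, and
\[
\hel^2(\alpha,\beta)\le\|\alpha-\beta\|_{\TV}\le2\hel(\alpha,\beta),\qquad \hel^2(\alpha,\beta)\le\ent(\alpha\,\|\,\beta).
\]
Neither $\hel$ nor $\ent$ increases when the same Markov kernel is applied to both arguments. We also use Pinsker's inequality $\|\alpha-\beta\|_{\TV}^2\le2\ent(\alpha\,\|\,\beta)$, the chain rule for $\ent$, and superadditivity: the entropy relative to a product measure is at least the sum of the relative entropies of the marginals. Finally, the pointwise bound $\alpha\le2\beta+2(\sqrt\alpha-\sqrt\beta)^2$ gives
\begin{equation}\label{eq:change}
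\int g\,d\alpha\le2\int g\,d\beta+2\|g\|_\infty\hel^2(\alpha,\beta)\qquad\text{for bounded }g\ge0 .
\end{equation}

From stochastic analysis we need It\^o's formula and Girsanov's theorem, the latter in the following form (see \cite[Section 5.3]{KS} and \cite[Section 4]{Lacker23}). For a bounded Borel drift $g$, the equation $dZ_t=g_t(Z_t)\,dt+\sqrt2\sigma\,dW_t$ has a weak solution, unique in law, for every initial law. The solution depends on the initial law through a Markov kernel. If $P$ and $P'$ are the solutions with drifts $g$ and $g'$ and the same initial law, then
\begin{equation}\label{eq:girsanov}
\ent(P[t]\,\|\,P'[t])=\frac1{4\sigma^2}\int_0^t\|g_s-g'_s\|^2_{L^2(P_s)}\,ds .
\end{equation}

For a probability density $p$ on $\R^{dm}$, let $p^j$ be its $j$-th marginal. For $\eps\ge0$ define
\[
B^\eps_j[p](x)=\frac{\int b_j(x^j,y^{-j})\,p(x^j,y^{-j})\,dy^{-j}}{\eps\vee p^j(x^j)},\qquad B_j=B_j^0,\qquad f[p]=V+\sum_{j=1}^mB_j[p],
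\]
with the value $0$ where the quotient is undefined. If $X\sim p$, then $B_j[p](X)=\E[b_j(X)\,|\,X^j]$. If $\nu$ has a density and $\star_j$ denotes convolution in the $j$-th block, then
\begin{equation}\label{eq:NW}
\hat b_j(\cdot,\nu)=B_j^\eps[\nu\star_jK_h].
\end{equation}
Both $B_j^\eps$ and $\hat b_j$ are bounded by $M$. We compare such quotients by the inequality
\begin{equation}\label{eq:ratio}
\Big|\frac a{\eps\vee c}-\frac{a'}{\eps\vee c'}\Big|\le\frac{|a-a'|+M|c-c'|}{\eps\vee c}\qquad\text{if }|a'|\le Mc'\text{ and }\eps\vee c>0 .
\end{equation}
To check it, put $\gamma=a'/(\eps\vee c')$, so that $|\gamma|\le M$, and write $a-\gamma(\eps\vee c)=a-a'+\gamma(\eps\vee c'-\eps\vee c)$.

\begin{lemma}[Stability]\label{lm:stab}
For probability densities $p,\rho$ and $\eps\ge0$,
\[
\big\|B^\eps_j[\rho]-B_j[p]\big\|_{L^2(p)}^2\le36M^2\hel^2(p,\rho)+4M^2\int_{\{p^j<\eps\}}p^j\,dx^j .
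\]
In particular,
\begin{equation}\label{eq:lip}
\|f[\rho]-f[p]\|_{L^2(p)}\le6mM\hel(p,\rho).
\end{equation}
\end{lemma}
\begin{proof}
The difference depends only on $x^j$ and is at most $2M$. This accounts for the set $\{p^j<\eps\}$. Now fix $x^j$ with $p^j(x^j)\ge\eps$ and $0<p^j(x^j)<\infty$, so that $B_j[p]=B_j^\eps[p]$ there, and put
\[
\theta^2=\frac1{p^j}\int(\sqrt p-\sqrt\rho)^2\,dy^{-j}.
\]
Since $|p-\rho|\le2\sqrt p\,|\sqrt p-\sqrt\rho|+(\sqrt p-\sqrt\rho)^2$, Cauchy--Schwarz gives $\int|p-\rho|\,dy^{-j}\le(2\theta+\theta^2)p^j$. By \eqref{eq:ratio},
\[
|B_j^\eps[\rho]-B_j[p]|\le2M\min(1,2\theta+\theta^2)\le6M\theta .
\]
Square and integrate against $p^j$.
\end{proof}

A Picard iteration, carried out in Appendix \ref{app:wp}, turns \eqref{eq:lip} into the following statement.

\begin{lemma}\label{lm:wp}
Equation \eqref{eq:MV} has a weak solution, unique in law. Its marginals $\mu_t$ have densities, and its drift is the bounded Borel function $f_t=f[\mu_t]$.
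\end{lemma}

The particle system \eqref{eq:PS} has a bounded Borel drift, so it is well posed. By uniqueness, its law $\pi$ is exchangeable.

\section{Particle System to McKean--Vlasov Equation}\label{sec:particles}
The only regularity of $\mu$ that we need is the next bound, which is proved in Section \ref{sec:reg}.

\begin{lemma}[Bias Bound]\label{lm:bias}
For every $j$ and $h>0$,
\[
\int_0^T\hel^2(\mu_t,\mu_t\star_jK_h)\,dt\le Ch^2 .
\]
\end{lemma}

The error of the estimator is handled by a statement that involves no dynamics.

\begin{proposition}[Regression with Exchangeable Data]\label{pr:reg}
Let $n\ge2$, let $(Y^1,\dots,Y^n)$ be exchangeable in $\R^{dm}$ with law $\lambda$, and write $L_\ell=\frac1\ell\sum_{i\le\ell}\delta_{Y^i}$. For every probability density $p$,
\[
\E\big|\hat b_j(Y^n,L_n)-B_j[p](Y^n)\big|^2\le C\bigg(\frac{\ent(\lambda\,\|\,p^{\otimes n})}n+\frac1{nh^d\eps^2}+\hel^2(p,p\star_jK_h)+\int_{\{p^j<\eps\}}p^j\,dx^j\bigg),
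\]
where $C$ depends only on $M$ and $\|K\|_\infty$.
\end{proposition}
\begin{proof}
We may assume that the entropy is finite. Let $q=\lfloor n/2\rfloor$ and $\mathcal F=\sigma(Y^1,\dots,Y^q)$. The variables $Y^{q+1},\dots,Y^n$ all have the same conditional law $\nu$ given $\mathcal F$, and $\nu$ almost surely has a density. By the chain rule and superadditivity,
\[
\ent(\lambda\,\|\,p^{\otimes n})\ge\E\,\ent\big(\Law(Y^{q+1},\dots,Y^n\,|\,\mathcal F)\,\|\,p^{\otimes(n-q)}\big)\ge(n-q)\,\E\,\ent(\nu\,\|\,p).
\]
Therefore
\begin{equation}\label{eq:nu}
\E\hel^2(\nu,p)\le\frac2n\ent(\lambda\,\|\,p^{\otimes n}).
\end{equation}

Next we show that, with $v=1/(nh^d\eps^2)$ and for every fixed $x$,
\begin{equation}\label{eq:var}
\E|\hat b_j(Y^n,L_n)-\hat b_j(Y^n,L_q)|^2\le Cv,\qquad\E|\hat b_j(x,L_q)-\hat b_j(x,\nu)|^2\le Cv .
\end{equation}
Let $\varphi_x(y)=K_h(x^j-y^j)\,\big(b_j(x^j,y^{-j}),1\big)\in\R^{dm+1}$. Then $|\varphi_x|\le Ch^{-d/2}$, and \eqref{eq:ratio} gives
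\[
|\hat b_j(x,\alpha)-\hat b_j(x,\alpha')|\le\frac C\eps\Big|\int\varphi_x\,d(\alpha-\alpha')\Big|.
\]
If $\xi_1,\xi_2,\dots$ are finitely many exchangeable vectors bounded by $R$, and $\sum_\ell c_\ell=0$, then expanding the square yields
\begin{equation}\label{eq:exch}
\E\Big|\sum_\ell c_\ell\xi_\ell\Big|^2=\big(\E|\xi_1|^2-\E[\xi_1\cdot\xi_2]\big)\sum_\ell c_\ell^2\le2R^2\sum_\ell c_\ell^2 .
\end{equation}
For the first bound in \eqref{eq:var}, we may replace $L_n$ by $L_{n-1}$, because $\|L_n-L_{n-1}\|_{\TV}\le2/n$. Then apply \eqref{eq:exch} to the exchangeable vectors $\xi_\ell=\varphi_{Y^n}(Y^\ell)$, $\ell\le n-1$. The weights of $L_{n-1}-L_q$ sum to zero and have $\sum c_\ell^2=\frac1q-\frac1{n-1}\le\frac3n$. For the second bound, observe that
\[
\int\varphi_x\,d(L_q-\nu)=\E\bigg[\frac1q\sum_{\ell\le q}\varphi_x(Y^\ell)-\frac1{n-q}\sum_{\ell>q}\varphi_x(Y^\ell)\,\bigg|\,\mathcal F\bigg],
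\]
and use Jensen's inequality and \eqref{eq:exch}, now with $\sum c_\ell^2=\frac1q+\frac1{n-q}\le\frac5n$. This proves \eqref{eq:var}.

Finally, put $g(x,\alpha)=|\hat b_j(x,\alpha)-B_j[p](x)|^2\le4M^2$. Given $\mathcal F$, the measure $L_q$ is fixed and $Y^n$ has law $\nu$. Using in turn the first bound in \eqref{eq:var}, the change of measure \eqref{eq:change}, and the second bound in \eqref{eq:var}, we get
\begin{align*}
\E\,g(Y^n,L_n)&\le2\,\E\int g(x,L_q)\,d\nu(x)+Cv\\
&\le4\,\E\int g(x,L_q)\,dp(x)+C\,\E\hel^2(\nu,p)+Cv\\
&\le8\,\E\int g(x,\nu)\,dp(x)+C\,\E\hel^2(\nu,p)+Cv .
\end{align*}
By \eqref{eq:NW}, the last integral is bounded by Lemma \ref{lm:stab} with $\rho=\nu\star_jK_h$. Since convolution contracts the Hellinger distance,
\[
\hel(p,\nu\star_jK_h)\le\hel(p,p\star_jK_h)+\hel(p,\nu),
\]
and \eqref{eq:nu} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
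Well-posedness was covered in Section \ref{sec:stab}. If $n=1$, the entropy is at most $C$ by \eqref{eq:girsanov} and the bracket in \eqref{eq:mainH} is at least $1$. So let $n\ge2$.

The drift is bounded, so every moment of $\mu_t$ is bounded on $[0,T]$. Choose $a$ with $a(1-r)/r>d$. By H\"older's inequality, for $t\le T$,
\[
\int_{\{\mu_t^j<\eps\}}\mu_t^j\le\eps^r\int(\mu_t^j)^{1-r}\le\eps^r\Big(\int(1+|y|)^a\,d\mu^j_t(y)\Big)^{1-r}\Big(\int_{\R^d}(1+|y|)^{-a(1-r)/r}dy\Big)^r\le C\eps^r .
\]
Let $\mathcal H(t)=\frac1n\ent(\pi[t]\,\|\,\mu^{\otimes n}[t])$. By \eqref{eq:girsanov} and exchangeability, $\mathcal H$ is bounded on $[0,T]$ and
\[
\mathcal H(t)=\frac1{4\sigma^2}\int_0^t\E\Big|\sum_{j=1}^m\big(\hat b_j(Y^n_s,L_{n,s})-B_j[\mu_s](Y^n_s)\big)\Big|^2ds .
\]
Apply Proposition \ref{pr:reg} with $\lambda=\pi_s$ and $p=\mu_s$, and note that $\ent(\pi_s\,\|\,\mu_s^{\otimes n})\le n\mathcal H(s)$. Together with Lemma \ref{lm:bias}, this gives
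\[
\mathcal H(t)\le C\int_0^t\mathcal H(s)\,ds+C\Big(\frac1{nh^d\eps^2}+h^2+\eps^r\Big),\qquad t\le T.
\]
By Gronwall's inequality, $\mathcal H(T)$ is at most a constant times the bracket. Superadditivity over $\lfloor n/k\rfloor\ge n/(2k)$ disjoint groups of $k$ particles gives $\ent(\pi^k[T]\,\|\,\mu^{\otimes k}[T])\le2k\mathcal H(T)$, which proves \eqref{eq:mainH}. Pinsker's inequality gives \eqref{eq:mainTV}. With the parameters chosen for \eqref{eq:rate}, each of the three terms in \eqref{eq:mainTV} equals $h$.
\end{proof}

\section{Regularity Estimates and Proof of Lemma \ref{lm:bias}}\label{sec:reg}
We write $\tau_zg=g(\cdot-z)$ for $z\in\R^{dm}$.

\subsection{First differences}
A translate of the solution solves the same equation with translated coefficients. Stability therefore gives first order regularity.

\begin{lemma}\label{lm:first}
For all $t\le T$ and $z\in\R^{dm}$,
\[
\hel(\tau_z\mu_t,\mu_t)+\|\tau_zf_t-f_t\|_{L^2(\mu_t)}\le C|z| .
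\]
\end{lemma}
\begin{proof}
The function $\tau_zf_t$ is given by the formula for $f[\tau_z\mu_t]$, with $\tau_zb_j$ and $\tau_zV$ in place of $b_j$ and $V$. The coefficients are Lipschitz, so $|\tau_zf_t-f[\tau_z\mu_t]|\le C|z|$ almost everywhere. By \eqref{eq:lip},
\begin{equation}\label{eq:driftshift}
\|\tau_zf_t-f_t\|_{L^2(\mu_t)}\le C|z|+C\hel(\tau_z\mu_t,\mu_t).
\end{equation}
The process $X+z$ has drift $\tau_zf$ and initial law $\tau_z\mu_0$. Let $P'$ be the solution with drift $\tau_zf$ and initial law $\mu_0$. These two processes have the same transition kernel, so
\[
\hel(\tau_z\mu_t,P'_t)\le\hel(\tau_z\mu_0,\mu_0)\le|z|\,\|\nabla\sqrt{\mu_0}\|_{L^2}.
\]
Bounding $\hel^2(\mu_t,P_t')$ by \eqref{eq:girsanov} and \eqref{eq:driftshift}, we obtain
\[
\hel^2(\tau_z\mu_t,\mu_t)\le C|z|^2+C\int_0^t\hel^2(\tau_z\mu_s,\mu_s)\,ds .
\]
Gronwall's inequality and \eqref{eq:driftshift} give the claim.
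\end{proof}

\subsection{Second differences}
The next lemma applies to smooth positive densities $p$ with $|\nabla^kp|\le C_kp$ for every $k$. For such $p$, all derivatives of $\log p$ are bounded. A smooth function with bounded derivatives of all orders, multiplied by $p$, thus belongs to $W^{1,1}$. This justifies every integration by parts below.

\begin{lemma}\label{lm:second}
Let $p$ be as above and let $e$ be a unit vector. Set $S=\partial_e\log p$ and $\Lambda=\|\partial_eS\|_{L^2(p)}$. Then
\begin{equation}\label{eq:fourth}
\|S^2\|_{L^2(p)}\le3\Lambda ,
\end{equation}
and for every $z$ parallel to $e$,
\begin{equation}\label{eq:second}
\hel\Big(p,\frac{\tau_zp+\tau_{-z}p}2\Big)\le|z|^2\Lambda .
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from
\[
\int S^4p=\int S^3\partial_ep=-3\int S^2(\partial_eS)\,p\le3\|S^2\|_{L^2(p)}\Lambda .
\]
For the second, let $u=p^{1/2}$ and $w=p^{1/4}$. Let $Q\ge A\ge G$ be the quadratic, arithmetic and geometric means of $\tau_zu$ and $\tau_{-z}u$. The left side of \eqref{eq:second} is $\|Q-u\|_{L^2}$. Since $Q^2+G^2=2A^2$, we have $Q+G\le2A$, that is, $Q-A\le A-G$. Hence
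\[
|Q-u|\le|A-u|+(A-G)=\tfrac12|\tau_zu+\tau_{-z}u-2u|+\tfrac12(\tau_zw-\tau_{-z}w)^2 .
\]
Taylor's formula and Minkowski's inequality give
\[
\|Q-u\|_{L^2}\le\tfrac12|z|^2\|\partial_e^2u\|_{L^2}+2|z|^2\|\partial_ew\|_{L^4}^2 .
\]
Now $\partial_e^2u=(\frac12\partial_eS+\frac14S^2)u$ and $\partial_ew=\frac14Sw$. By \eqref{eq:fourth}, $\|\partial_e^2u\|_{L^2}\le\frac54\Lambda$ and $\|\partial_ew\|_{L^4}^2\le\frac3{16}\Lambda$, which proves \eqref{eq:second}.
\end{proof}

\subsection{The energy estimate and conclusion}
\begin{proof}[Proof of Lemma \ref{lm:bias}]
Let $\eta$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$ on $\R^{dm}$, and let $\eta_\delta=\delta^{-dm}\eta(\cdot/\delta)$. Define
\[
p_t=\mu_t\star\eta_\delta,\qquad J_t=(f_t\mu_t)\star\eta_\delta .
\]
Since $|\nabla^k\eta|\le C_k\eta$ and $f$ is bounded, we have $|\nabla^kp_t|+|\nabla^kJ_t|\le C_{k,\delta}\,p_t$ for every $k\ge0$. These bounds serve only to justify the computations; the constants $C$ below do not depend on $\delta$. It\^o's formula for $\eta_\delta(x-X_t)$ shows that, for each $x$, the function $t\mapsto p_t(x)$ is Lipschitz and
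\begin{equation}\label{eq:FP}
\partial_tp_t=\sigma^2\Delta p_t-\dv J_t .
\end{equation}
In the same way, the spatial derivatives of $p_t$ are Lipschitz in time and satisfy the differentiated equation.

\smallskip
\emph{Step 1: first derivatives.} We claim that
\begin{equation}\label{eq:flux}
\int\frac{|\nabla p_t|^2+|\nabla J_t|^2}{p_t}\,dx\le C\qquad\text{for all }t\in[0,T].
\end{equation}
Let $g$ be either $1$ or $f_t$, so that $F=(g\mu_t)\star\eta_\delta$ is $p_t$ or $J_t$. We have
\[
|\tau_z(g\mu_t)-g\mu_t|\le\|g\|_\infty|\tau_z\mu_t-\mu_t|+|\tau_zg-g|\,\mu_t\le\psi\sqrt{\tau_z\mu_t+\mu_t},
\]
where $\psi=\sqrt2\,\|g\|_\infty|\sqrt{\tau_z\mu_t}-\sqrt{\mu_t}|+|\tau_zg-g|\sqrt{\mu_t}$. By Lemma \ref{lm:first}, $\|\psi\|_{L^2}\le C|z|$. Convolving with $\eta_\delta$ and using Cauchy--Schwarz, we get $|\tau_zF-F|^2\le(\psi^2\star\eta_\delta)(\tau_zp_t+p_t)$, and so
\[
\int\frac{|\tau_zF-F|^2}{\tau_zp_t+p_t}\,dx\le C|z|^2 .
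\]
Divide by $|z|^2$ and let $z\to0$ along each coordinate axis. Fatou's lemma gives \eqref{eq:flux}.

\smallskip
\emph{Step 2: dissipation.} Fix a unit vector $e$, and let $S=\partial_e\log p_t$ and $\Lambda_t=\|\partial_eS\|_{L^2(p_t)}$. For each $x$, the function $S^2p_t=(\partial_ep_t)^2/p_t$ is absolutely continuous in time. Its time derivative is $2S\,\partial_e\partial_tp_t-S^2\partial_tp_t$, which is bounded by $C_\delta\,p_t$, so Fubini's theorem lets us integrate it in $x$. Insert \eqref{eq:FP} and use $\partial_ep_t=Sp_t$. Integrating by parts, the Laplacian contributes $\sigma^2$ times
\begin{align*}
\int2S\Delta(Sp_t)-S^2\Delta p_t&=\int-2\nabla S\cdot(p_t\nabla S+S\nabla p_t)+2S\,\nabla S\cdot\nabla p_t\\
&=-2\int|\nabla S|^2p_t\le-2\Lambda_t^2 .
\end{align*}
By \eqref{eq:fourth} and \eqref{eq:flux}, the term with $J_t$ contributes
\[
\int-2S\,\partial_e\dv J_t+S^2\dv J_t=\int(2\partial_eS+S^2)\dv J_t\le5\Lambda_t\Big(\int\frac{(\dv J_t)^2}{p_t}\Big)^{1/2}\le\sigma^2\Lambda_t^2+C .
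\]
Thus $\frac d{dt}\int S^2p_t\le-\sigma^2\Lambda_t^2+C$ for almost every $t$. The quantity $\int S^2p_t$ is nonnegative, and at $t=0$ it is bounded by \eqref{eq:flux}. We conclude that
\[
\int_0^T\Lambda_t^2\,dt\le C,
\]
uniformly in $\delta$ and $e$.

\smallskip
\emph{Step 3: conclusion.} Combine this bound with \eqref{eq:second}, and let $\delta\to0$. Since $p_t\to\mu_t$ in $L^1$ for each $t$, bounded convergence gives
\[
\int_0^T\hel^2\Big(\mu_t,\frac{\tau_z\mu_t+\tau_{-z}\mu_t}2\Big)\,dt\le C|z|^4\qquad\text{for all }z\in\R^{dm}.
\]
For $\zeta\in\R^d$, let $z(\zeta)$ be the vector whose $j$-th block is $\sqrt h\,\zeta$ and whose other blocks vanish. Because $K$ is even,
\[
\mu_t\star_jK_h=\int\frac{\tau_{z(\zeta)}\mu_t+\tau_{-z(\zeta)}\mu_t}2\,K(\zeta)\,d\zeta .
\]
Convexity of $\hel^2$ now yields
\[
\int_0^T\hel^2(\mu_t,\mu_t\star_jK_h)\,dt\le Ch^2\int|\zeta|^4K(\zeta)\,d\zeta .\qedhere
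\]
\end{proof}

\appendix
\section{Well-Posedness}\label{app:wp}
\begin{proof}[Proof of Lemma \ref{lm:wp}]
Fix $T$, and let $\mathcal S$ be the set of laws on $C([0,T];\R^{dm})$ whose time marginals all have densities. This set is closed for $\hel$. We choose the densities jointly Borel in $(t,x)$, for instance as upper limits of averages over shrinking balls. By Girsanov's theorem, a process with initial law $\mu_0$, noise $\sqrt2\sigma W$ and a bounded adapted drift has its law in $\mathcal S$.

For $P\in\mathcal S$, let $\Phi P\in\mathcal S$ be the solution with drift $f[P_t]$ and initial law $\mu_0$. The laws of weak solutions of \eqref{eq:MV} are exactly the fixed points of $\Phi$. For $P,Q\in\mathcal S$, we apply \eqref{eq:girsanov}, then \eqref{eq:change} to pass from $(\Phi P)_s$ to $P_s$, and then \eqref{eq:lip}:
\begin{equation}\label{eq:picard}
\begin{split}
\hel^2(\Phi P[t],\Phi Q[t])&\le\frac1{4\sigma^2}\int_0^t\|f[P_s]-f[Q_s]\|^2_{L^2((\Phi P)_s)}\,ds\\
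&\le C\int_0^t\Big(\hel^2(P[s],Q[s])+\hel^2(\Phi P[s],P[s])\Big)\,ds .
\end{split}
\end{equation}
If $P$ and $Q$ are fixed points, the last term vanishes and Gronwall's inequality gives $P=Q$.

For existence, take any $P^0\in\mathcal S$, and set $P^{\ell+1}=\Phi P^\ell$ and $a_\ell(t)=\hel^2(P^{\ell+1}[t],P^\ell[t])$. With $(P,Q)=(P^\ell,P^{\ell-1})$, inequality \eqref{eq:picard} reads $a_\ell(t)\le C\int_0^t(a_{\ell-1}+a_\ell)\,ds$. Gronwall's inequality turns this into $a_\ell(t)\le C\int_0^ta_{\ell-1}\,ds$, so $a_\ell(T)\le2(CT)^\ell/\ell!$. Hence $P^\ell$ converges for $\hel$ to some $\mu\in\mathcal S$. With $(P,Q)=(P^\ell,\mu)$, inequality \eqref{eq:picard} shows that $P^{\ell+1}\to\Phi\mu$. Thus $\Phi\mu=\mu$. By uniqueness, the solutions for different $T$ are consistent.
\end{proof}

\end{document}
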